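\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\par\medskip\noindent{\sc Definition}.}{\par\medskip}
\newenvironment{nota}{\par\medskip\noindent{\sc Notations}.}{\par\medskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\sc Proof of #1:}}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}
\title{Minimal loops and the tiered Aubry set:\\ a short proof of Arnaud's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Tonelli Lagrangian on a closed connected manifold $M$ of dimension at least $2$. M.-C.~Arnaud proved that, generically in Ma\~n\'e's sense, the closure of the union of the Aubry sets of all cohomology classes has empty interior, both in the phase space and in a generic energy level. We give a short proof, which never uses the linearized flow. Call a loop minimal if no loop with the same duration and free homotopy class has smaller action. We show that:
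\begin{enumerate}
\item a recurrent point in the interior of the union of the Ma\~n\'e sets lies above the base point of a minimal loop of rational duration;
\item for a generic Lagrangian, these base points form a meagre subset of $M$.
\end{enumerate}
The theorem then follows from Poincar\'e recurrence.
\end{abstract}

\begin{center}
{\bf R\'esum\'e}
\end{center}
Nous donnons une preuve courte d'un th\'eor\`eme de M.-C.~Arnaud~: pour un lagrangien de Tonelli g\'en\'erique, l'ensemble d'Aubry \'etag\'e est nulle part dense. Elle repose sur deux faits~:
\begin{enumerate}
\item tout point r\'ecurrent int\'erieur \`a l'ensemble de Ma\~n\'e \'etag\'e se projette sur l'origine d'un lacet minimal de dur\'ee rationnelle~;
\item g\'en\'eriquement, ces origines forment une partie maigre de $M$.
\end{enumerate}

\tableofcontents
\newpage

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold of dimension at least $2$, and $\pi:TM\to M$ is the bundle projection. A {\em Tonelli Lagrangian} is a $C^\infty$ function $L:TM\to\R$ with two properties:
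\begin{enumerate}
\item[$\bullet$] $L(x,v)/\|v\|$ tends to $+\infty$ with $\|v\|$, uniformly in $x$;
\item[$\bullet$] its Hessian along the fibers is everywhere positive definite.
\end{enumerate}
The Legendre map $\Lc=\partial L/\partial v$ is a diffeomorphism from $TM$ onto $T^*M$. It carries the Euler--Lagrange flow $(f_t)$ to the flow of the dual {\em Tonelli Hamiltonian} $H(x,p)=\max_v\,(p\cdot v-L(x,v))$.

Subtracting a closed 1-form from $L$ changes the action but not the flow. Each class $w\in H^1(M)=H^1(M,\R)$ thus selects its own minimizing orbits, and with them an Aubry set $\Ac_w(L)$ and a Ma\~n\'e set $\Nc_w(L)\supset\Ac_w(L)$, whose definitions are recalled in section~\ref{S2}. In \cite{Arn1}, M.-C.~Arnaud considered all the classes at once.

\begin{defin}
The {\em tiered} Aubry and Ma\~n\'e sets of $L$ are
$$\Ac^T(L)=\bigcup_{w\in H^1(M)}\Ac_w(L),\qquad \Nc^T(L)=\bigcup_{w\in H^1(M)}\Nc_w(L).$$
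Their images under $\Lc$ are written $\Ac^T_*(H)$ and $\Nc^T_*(H)$.
\end{defin}

The following fact is in \cite{Arn1}; we include a direct proof.

\begin{prop}\label{Pclosed}
The set $\Nc^T(L)$ is closed. In particular it contains $\overline{\Ac^T(L)}$.
\end{prop}

\noindent{\bf Example.} For $L=\frac12\|v\|^2$ on the flat torus $\T^n$, the Aubry sets are the tori $\{v=\mbox{constant}\}$, and $\Ac^T(L)$ is the whole phase space.

\medskip
Arnaud's theorem says that such behavior is exceptional.

\begin{thm}[Arnaud]\label{T1}
For a generic Tonelli Hamiltonian $H$:
\begin{enumerate}
\item the sets $\overline{\Ac^T_*(H)}$ and $\Nc^T_*(H)$ have empty interior in $T^*M$;
\item there is a dense $G_\delta$ set $G(H)\subset\R$ such that, for all $h\in G(H)$, their intersections with $H^{-1}(h)$ have empty interior in $H^{-1}(h)$.
\end{enumerate}
\end{thm}

\begin{defin}
{\em Generic} is meant in the sense of Ma\~n\'e \cite{M1}. For each Tonelli Lagrangian $L_0$, with Hamiltonian $H_0$, the property must hold for $L_0+\psi$, or equivalently for $H_0-\psi$, whenever $\psi$ lies in some residual subset of $C^\infty(M)$.
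\end{defin}

Her corollary on stable and unstable sets follows as well.

\begin{cor}\label{C1}
For generic $H$, the points whose orbit tends to $\Nc^T_*(H)$ in positive or in negative time form a meagre set.
\end{cor}

Our proof rests on one auxiliary subset of $M$, whose definition involves no cohomology class.

\begin{defin}
A {\em loop} of duration $T>0$ is an absolutely continuous map $\sigma:[0,T]\to M$ with $\sigma(0)=\sigma(T)$. It may have a corner at its {\em base point} $\sigma(0)$. It is {\em minimal} if it has the least $L$-action among all loops, with any base point, that have the same duration and free homotopy class. We write $Z(L)$ for the set of base points of minimal loops of rational duration.
\end{defin}

A point $\xi\in TM$ is {\em recurrent} if $f_{t_k}(\xi)\to\xi$ for some sequence $t_k\to+\infty$. We shall prove two propositions.

\begin{prop}\label{Prec}
For any Tonelli Lagrangian $L$, each recurrent point of the interior of $\Nc^T(L)$ projects into $Z(L)$.
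\end{prop}

\begin{prop}\label{Pgen}
For a generic Tonelli Lagrangian $L$, the set $Z(L)$ is meagre in $M$.
\end{prop}

Recurrent points are residual in $TM$, so together these give the first assertion of theorem~\ref{T1}. The second then comes from Baire's theorem.

The argument is related to earlier work in the following ways.
\begin{enumerate}
\item The proof in \cite{Arn1}, the only one known to us, has two stages. The first uses Fathi's convergence theorem and the graph property of minimizing orbits to find periodic orbits in the interior of $\overline{\Ac^T(L)}$. The second studies those orbits through Green bundles, a hyperbolicity criterion and a perturbation creating conjugate points. None of these tools is needed here, and the second stage is replaced by the addition of a bump function. We keep three ideas from \cite{Arn1}: the approximation by minimizing loops (lemma~\ref{Lapprox} is a variant of her result on radially transformed points), the use of recurrence to reach the Ma\~n\'e set, and a category argument for the energy levels.
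\item Assuming $\Nc^T(L)=TM$, Arnaud showed in \cite{Arn2} that periodic orbits with the same period and homotopy class have the same action and fill an invariant graph; see also \cite{AABZ}. The observation in lemma~\ref{Lloop} appears there in the language of minimizing measures, and proposition~\ref{Prec} is a local form of this rigidity.
\item Ma\~n\'e proved in \cite{M1} that a generic Lagrangian has a single minimizing measure in a given homology class. Proposition~\ref{Pgen} is a weak, elementary analogue, which we prove directly. The device of adding a nonnegative potential that vanishes on one minimizer is classical in his theory.
\end{enumerate}

\section{Ma\~n\'e potential, semistatic curves, proof of proposition \ref{Pclosed}}\label{S2}

We fix a Tonelli Lagrangian $L$ and state the classical results that we use. Curves are absolutely continuous, and $A_L(\gamma)=\int L(\gamma,\dot\gamma)\,dt$ is the action. For $\xi\in TM$ we put $\gamma_\xi(t)=\pi(f_t(\xi))$. The energy $E=H\circ\Lc$ is proper, bounded below and constant along orbits.

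\begin{prop}[Tonelli; see \cite{Mat}, \cite{CI}, \cite{F}]\label{PTon}
Let $T>0$.
\begin{enumerate}
\item Any sequence of curves $[0,T]\to M$ of bounded action has a subsequence converging uniformly to a curve, and the action is lower semicontinuous for uniform convergence.
\item A curve of least action among those with its duration and endpoints is a smooth solution of the Euler--Lagrange equation.
\end{enumerate}
\end{prop}

\begin{nota}
Let $\lambda$ be a closed 1-form of class $w$.
\begin{enumerate}
\item[$\bullet$] The critical value $\alpha(w)$ is the least real number $c$ such that every loop has nonnegative action for $L-\lambda+c$.
\item[$\bullet$] $A^\lambda$ is the action of the Tonelli Lagrangian $L-\lambda+\alpha(w)$. For a curve of duration $T$,
\begin{equation}\label{E1}
A^\lambda(\gamma)=A_L(\gamma)-\int_\gamma\lambda+T\alpha(w).
\end{equation}
\item[$\bullet$] The Ma\~n\'e potential $m^\lambda(x,y)$ is the infimum of $A^\lambda$ over the curves from $x$ to $y$, of any duration.
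\end{enumerate}
\end{nota}

\begin{defin}
A curve $\gamma:\R\to M$ is {\em semistatic} for $\lambda$ if
$$A^\lambda(\gamma|_{[a,b]})=m^\lambda(\gamma(a),\gamma(b))\quad\mbox{for all } a<b.$$
It is {\em static} if these actions also equal $-m^\lambda(\gamma(b),\gamma(a))$. The set $\Nc_w(L)$ (resp.\ $\Ac_w(L)$) consists of the $\xi$ for which $\gamma_\xi$ is semistatic (resp.\ static). Neither set depends on the choice of $\lambda$ in $w$.
\end{defin}

\begin{prop}[see \cite{Mat}, \cite{M2}, \cite{CDI}, \cite{CI}]\label{PMane}
With these notations:
\begin{enumerate}
\item $\alpha:H^1(M)\to\R$ is convex, hence continuous, and superlinear;
\item $m^\lambda$ is finite and continuous, vanishes on the diagonal, and satisfies $m^\lambda(x,z)\le m^\lambda(x,y)+m^\lambda(y,z)$;
\item $E=\alpha(w)$ on $\Nc_w(L)$.
\end{enumerate}
\end{prop}

For any $\varepsilon>d(x,y)$, a geodesic of duration $\varepsilon$ and speed at most $1$ joins $x$ to $y$. We call it a {\em link}. Its action is $O(\varepsilon)$, with a constant depending only on a bound for the Lagrangian on $\{\|v\|\le1\}$.

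\begin{proofof}{proposition \ref{Pclosed}}
Let $\xi_k\in\Nc_{w_k}(L)$ converge to $\xi$. The numbers $\alpha(w_k)=E(\xi_k)$ are bounded, so by superlinearity we may assume that $w_k\to w$. Then $\alpha(w_k)\to\alpha(w)$. Representing a basis of $H^1(M)$ by closed forms, we get forms $\lambda_k\in w_k$ that converge uniformly to a form $\lambda\in w$.

Fix $a<b$ and a curve $\sigma$ from $\gamma_\xi(a)$ to $\gamma_\xi(b)$. Adding at its ends two links whose durations tend to $0$, we get a curve from $\gamma_{\xi_k}(a)$ to $\gamma_{\xi_k}(b)$. Since $\gamma_{\xi_k}$ is semistatic,
$$A^{\lambda_k}(\gamma_{\xi_k}|_{[a,b]})\le A^{\lambda_k}(\sigma)+o(1).$$
By (\ref{E1}) and the continuity of the flow, the limit of this inequality is $A^\lambda(\gamma_\xi|_{[a,b]})\le A^\lambda(\sigma)$. Hence $\xi\in\Nc_w(L)$.
\end{proofof}

\section{Recurrent points and minimal loops, proof of proposition \ref{Prec}}\label{S3}

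We first show that a loop traced by an orbit of $\Nc^T(L)$ is minimal, whatever the cohomology class of that orbit.

\begin{lemma}\label{Lloop}
If $\xi\in\Nc^T(L)$ and $\gamma_\xi(T)=\gamma_\xi(0)$ for some $T>0$, then the loop $\gamma_\xi|_{[0,T]}$ is minimal.
\end{lemma}

\begin{proofof}{lemma \ref{Lloop}}
Let $\gamma_\xi$ be semistatic for $\lambda$, and let $x=\gamma_\xi(0)$. Our loop has $A^\lambda$-action $m^\lambda(x,x)=0$, whereas $A^\lambda\ge0$ on all loops. By (\ref{E1}), the difference $A^\lambda-A_L$ is constant on loops of given duration and free homotopy class. So our loop minimizes $A_L$ among them.
\end{proofof}

Next we find such loops near any recurrent point of a Ma\~n\'e set.

\begin{lemma}\label{Lapprox}
Let $\xi\in\Nc^T(L)$ be recurrent, and let $x=\pi(\xi)$. There are vectors $\xi_k\in T_xM$ converging to $\xi$, and rational numbers $T_k>0$, such that $\gamma_{\xi_k}(T_k)=x$.
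\end{lemma}

\begin{proofof}{lemma \ref{Lapprox}}
Let $\gamma=\gamma_\xi$ be semistatic for $\lambda$, and write $A=A^\lambda$, $m=m^\lambda$. Choose times $t_k>1$ with $\gamma(t_k)\to x$. Then
$$A(\gamma|_{[0,t_k]})=m(x,\gamma(t_k))\longrightarrow 0.$$
Close up $\gamma|_{[0,t_k]}$ by a link whose duration $\varepsilon_k\to0$ is chosen so that $T_k=t_k+\varepsilon_k$ is rational. This gives loops based at $x$ whose actions tend to $0$.

By proposition~\ref{PTon}, some loop $\sigma_k$ minimizes $A$ among the loops of duration $T_k$ based at $x$, and $\sigma_k=\gamma_{\xi_k}|_{[0,T_k]}$ for some $\xi_k\in T_xM$. Cutting $\sigma_k$ at time $1$, we obtain
\begin{equation}\label{E2}
A(\sigma_k|_{[0,1]})+m(\sigma_k(1),x)\le A(\sigma_k)\longrightarrow0.
\end{equation}
It remains to show that $\xi_k\to\xi$.

Since $m$ is bounded, (\ref{E2}) bounds $A(\sigma_k|_{[0,1]})$ from above. By superlinearity, the speed of $\sigma_k$ at some time of $[0,1]$ is less than a constant independent of $k$. The energy is conserved and proper, so the sequence $(\xi_k)$ is bounded.

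Let $\eta\in T_xM$ be one of its limit points, and put $y=\gamma(-1)$ and $z=\gamma_\eta(1)$. In the limit, (\ref{E2}) gives $A(\gamma_\eta|_{[0,1]})\le-m(z,x)$. As $\gamma$ is semistatic, the triangle inequality yields
$$A(\gamma|_{[-1,0]})+A(\gamma_\eta|_{[0,1]})\le m(y,x)-m(z,x)\le m(y,z).$$
Thus $\gamma|_{[-1,0]}$ followed by $\gamma_\eta|_{[0,1]}$ is a curve of least action from $y$ to $z$. By proposition~\ref{PTon} it has no corner at time $0$, which means that $\eta=\xi$.
\end{proofof}

\begin{proofof}{proposition \ref{Prec}}
Let $\xi$ be recurrent and interior to $\Nc^T(L)$, and take $\xi_k$, $T_k$ as in lemma~\ref{Lapprox}. For large $k$ we have $\xi_k\in\Nc^T(L)$. By lemma~\ref{Lloop}, $\gamma_{\xi_k}|_{[0,T_k]}$ is then a minimal loop of rational duration, based at $\pi(\xi)$.
\end{proofof}

\section{Perturbation by a potential, proofs of proposition \ref{Pgen}, theorem \ref{T1} and corollary \ref{C1}}\label{S4}

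\begin{proofof}{proposition \ref{Pgen}}
Fix a Tonelli Lagrangian $L_0$. Let $\Lambda$ be the set of loops with a given rational duration $T$ and a given free homotopy class. There are countably many such sets $\Lambda$, because $\pi_1(M)$ is countable. Uniformly close loops are homotopic, so by proposition~\ref{PTon} the action $A_{L_0+\psi}$ attains its minimum on $\Lambda$ for every $\psi\in C^\infty(M)$. Let $Z_\Lambda(\psi)$ be the set of base points of the minimizers. Then $Z(L_0+\psi)=\bigcup_\Lambda Z_\Lambda(\psi)$.

The relation $x\in Z_\Lambda(\psi)$ is closed in $(x,\psi)$. Indeed, let $(x_k,\psi_k)\to(x,\psi)$, and let $\sigma_k\in\Lambda$ be a minimizer for $L_0+\psi_k$ based at $x_k$. The actions of $L_0+\psi_k$ and $L_0+\psi$ differ on $\Lambda$ by at most $T\|\psi_k-\psi\|_\infty$, so $(\sigma_k)$ is a minimizing sequence for $A_{L_0+\psi}$. By proposition~\ref{PTon}, a subsequence converges to a minimizer, which is based at $x$.

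It follows that each $Z_\Lambda(\psi)$ is closed. It also follows that, for each nonempty open set $V\subset M$, the set
$$\Oc_{\Lambda,V}=\bigcup_{x\in V}\{\psi\in C^\infty(M):\ x\notin Z_\Lambda(\psi)\}$$
is open.

To see that $\Oc_{\Lambda,V}$ is dense, take any $\psi$ and a minimizer $\sigma\in\Lambda$ for $L=L_0+\psi$. The curve $\sigma$ has finite length and $\dim M\ge2$, so it misses some point $x\in V$. Choose a smooth function $\varphi\ge0$ that vanishes along $\sigma$ and is positive at $x$. For $s>0$, every loop $\tau\in\Lambda$ of finite action based at $x$ satisfies
$$A_{L+s\varphi}(\tau)>A_L(\tau)\ge A_L(\sigma)=A_{L+s\varphi}(\sigma).$$
So $x\notin Z_\Lambda(\psi+s\varphi)$. Hence $\psi+s\varphi\in\Oc_{\Lambda,V}$ for all $s>0$, which proves density.

Intersect the sets $\Oc_{\Lambda,V}$ over all $\Lambda$ and all $V$ in a countable basis of $M$. This gives a residual subset of $C^\infty(M)$, on which every $Z_\Lambda(\psi)$ is closed with empty interior. For such $\psi$, the set $Z(L_0+\psi)$ is meagre.
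\end{proofof}

\begin{proofof}{theorem \ref{T1}}
By proposition~\ref{Pgen} we may assume that $Z(L)$ is meagre, where $L$ is the Lagrangian of $H$. By proposition~\ref{Pclosed} it is enough to treat the closed set $K=\Nc^T_*(H)$.

1) The flow $(f_t)$ preserves a smooth volume and the compact sets $\{E\le e\}$. By Poincar\'e's theorem, its recurrent points are dense. They also form a $G_\delta$, namely the intersection over the integers $j\ge1$ of the open sets
$$\{\xi:\ d(f_t(\xi),\xi)<1/j\mbox{ for some }t\ge j\}.$$
So the non-recurrent points form a meagre set. The set $\pi^{-1}(Z(L))$ is meagre too, since $\pi$ is continuous and open. By proposition~\ref{Prec}, these two sets cover the interior of $\Nc^T(L)$, which is therefore empty.

2) Let $W$ be the set of points of $T^*M\setminus K$ at which $\partial H/\partial p\neq0$. This derivative vanishes only once in each fiber, so by 1) the open set $W$ is dense. Moreover $H|_W$ is a submersion, hence an open map. Let $(B_j)$ be a countable basis of open sets of $T^*M$. Each set $J_j=H(B_j\cap W)$ is open, so its boundary is closed and nowhere dense. Therefore
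$$G(H)=\R\setminus\bigcup_j\partial J_j$$
is a dense $G_\delta$.

Suppose that $h\in G(H)$ and that $B_j$ meets $H^{-1}(h)$. Since $W$ is dense, $h\in\overline{J_j}$. Since $h\notin\partial J_j$, we get $h\in J_j$. So $B_j\cap H^{-1}(h)$ contains a point outside $K$. This shows that $K\cap H^{-1}(h)$ has empty interior in $H^{-1}(h)$.
\end{proofof}

\begin{proofof}{corollary \ref{C1}}
If the forward orbit of a recurrent point tends to the closed set $K=\Nc^T_*(H)$, then the point belongs to $K$. The points whose forward orbit tends to $K$ thus lie in the union of $K$ and the set of non-recurrent points, and we have just seen that both are meagre. The same argument applies to the reversed flow.
\end{proofof}

\end{document}
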